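\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ulambda}{{\underline{\lambda}}}
\newcommand{\usigma}{{\underline{\sigma}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Livingstone--Wagner theorem for wreath products]{A short proof of the Livingstone--Wagner theorem for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klawuhn and Schmidt determined when one parabolic type of transitivity implies another for subsets of $G\wr S_n$, where $G$ is a finite abelian group. Their argument rests on the characters and the conjugacy class scheme of this group. We give a short proof that needs neither. The implications come from a triangular system of linear equations, and every non-implication is witnessed by one of two explicit sets. As supplements, we rederive the description of transitive sets as designs and prove the two conjectures of Klawuhn and Schmidt on double partitions.
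\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question about permutation groups is when transitivity on one kind of object forces transitivity on another. Livingstone and Wagner \cite{LW} showed that, for $1\le t\le n/2$, a subgroup of $S_n$ with a single orbit on the $t$-subsets of $[n]=\{1,\dots,n\}$ has a single orbit on the $(t-1)$-subsets.

The question also makes sense for subsets of a group. Suppose that a finite group $W$ acts on $\Omega$. A non-empty set $Y\subseteq W$ is \emph{transitive} on $\Omega$ if the number of $y\in Y$ with $ya=b$ is the same for all $a,b\in\Omega$. For partitions $\lambda$ and $\mu$ of the same integer, $\lambda\unlhd\mu$ means that $\lambda_1+\dots+\lambda_r\le\mu_1+\dots+\mu_r$ for all $r$. Martin and Sagan obtained the following extension.

\begin{theorem}[\cite{MS}]\label{thm:MS}
If $\lambda\unlhd\mu$, then a subset of $S_n$ that is transitive on the ordered set partitions of shape $\lambda$ is transitive on those of shape $\mu$.
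\end{theorem}

They asked for an analogue in the hyperoctahedral group. Klawuhn and Schmidt \cite{KS} found one for every wreath product $W=G\wr S_n$ with $G$ finite and abelian. Let $0\le k\le n$ and let $\sigma$ be a partition of $n-k$. A subset of $W$ is \emph{$(\sigma,k)$-transitive} if it is transitive on the cosets of
\[
(G\wr S_k)\times S_{\sigma_1}\times S_{\sigma_2}\times\cdots .
\]
The pairs $(\sigma,k)$ are the \emph{parabolic types}. As in \cite{KS}, only $k=0$ is allowed when $G$ is trivial. Write $(\sigma,k)\succeq(\tau,\ell)$ if every $(\sigma,k)$-transitive subset of $W$ is $(\tau,\ell)$-transitive, and let $\cup$ denote the union of partitions as multisets of parts. Our subject is their generalised Livingstone--Wagner theorem.

\begin{theorem}[{\cite[Theorem 5.10]{KS}}]\label{thm:main}
For all parabolic types $(\sigma,k)$ and $(\tau,\ell)$ of $G\wr S_n$,
\[
(\sigma,k)\succeq(\tau,\ell)\;\Longleftrightarrow\; k\le\ell\ \text{ and }\ \sigma\cup(k)\unlhd\tau\cup(\ell).
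\]
\end{theorem}

For trivial $G$ this contains Theorem~\ref{thm:MS}. For $G=C_2$ it compares transitivity on the various chains of faces of the $n$-cube. For instance, an edge-transitive set of symmetries of the $3$-cube is face-transitive.

The proof in \cite{KS} identifies transitive sets with designs in an association scheme, decomposes the permutation characters using the irreducible characters of $W$, Mackey's formula and Young's rule, and then compares the constituents by recolouring Young diagrams. We show that none of this is needed. Once the colours are held fixed, the implication $\Leftarrow$ comes down to the fact that set-inclusion matrices have full rank. For $\Rightarrow$, we write down the counterexamples. All steps are proved below by counting and linear algebra.

Several of the ideas are classical. The rank of the inclusion matrices was found by Gottlieb \cite{Got} and Kantor \cite{Kan}, and Kantor applied it to the Livingstone--Wagner theorem. Siemons and Summers \cite{SS} computed the corresponding ranks for the faces of the hyperoctahedron by a spectral method, which covers the two-row case of Lemma~\ref{lem:transfer} with $G=C_2$ and $i=0$. Our transfers combine the dominance rule and the sum rule of \cite[Lemmas 5.3 and 5.5]{KS}. Lemma~\ref{lem:step} is a familiar step in the theory of majorisation (compare \cite{CL}), and it passes through the same intermediate types as the proof in \cite{KS}. The column argument in Proposition~\ref{pro:second} is the one used for Specht modules \cite[Chapter 2]{Sag}.

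Section~\ref{sec:prelim} sets up the notation and Section~\ref{sec:comparison} proves Theorem~\ref{thm:main}. The last two sections are supplements on which that proof does not depend. Section~\ref{sec:designs} gives a brief derivation of the design characterisation from \cite{KS}, and Section~\ref{sec:double} extends our argument to settle Conjectures 5.13 and 5.14 of \cite{KS}.

\section{Transitivity and tabloids}\label{sec:prelim}

\subsection{Transitive subsets}

Let $W$ act transitively on $\Omega$, and let $\CC\Omega$ be the vector space with basis $\Omega$. For a non-empty set $Y\subseteq W$, consider the element
\[
z_Y=\frac1{|Y|}\sum_{y\in Y}y-\frac1{|W|}\sum_{w\in W}w
\]
of the group algebra. The coefficient of $b$ in $z_Ya$ is $|\{y\in Y:ya=b\}|/|Y|-1/|\Omega|$. The common number in the definition of transitivity can only be $|Y|/|\Omega|$, so
\begin{equation}\label{eqn:annihilate}
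Y\text{ is transitive on }\Omega\;\Longleftrightarrow\; z_Y\,\CC\Omega=0.
\end{equation}
The condition on the right passes to quotients, which gives the following.

\begin{lemma}\label{lem:quotient}
Let $W$ act transitively on $\Omega$ and $\Omega'$, and suppose that there is a $W$-equivariant linear surjection $\CC\Omega\to\CC\Omega'$. Then every subset of $W$ that is transitive on $\Omega$ is transitive on $\Omega'$.\qed
\end{lemma}

\subsection{Tabloids}

From now on $W=G\wr S_n$, with $G$ written additively. Its elements are the pairs $(g,\omega)$ with $g\in G^n$ and $\omega\in S_n$, where $S_n$ acts on $G^n$ by $(\omega g)_x=g_{\omega^{-1}(x)}$.

A \emph{composition} of $n$ is a sequence $\alpha=(\alpha_0,\alpha_1,\dots)$ of non-negative integers with sum $n$. We compare compositions under $\unlhd$ by first sorting them into partitions. Let $A=(A_0,A_1,\dots)$ be a sequence of disjoint subsets of $[n]$, called \emph{rows}, with $|A_i|=\alpha_i$, and let $c\in G^n$ be a \emph{colouring}. These data define an \emph{$\alpha$-tabloid} $[A,c]$, where we identify $[A,c]$ and $[A,c']$ if $c$ and $c'$ agree outside $A_0$. We therefore call row $0$ \emph{blank} and the other rows \emph{coloured}. The group $W$ acts transitively on the set $\Omega_\alpha$ of $\alpha$-tabloids by
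\[
(g,\omega)[A,c]=[\omega A,\,g+\omega c].
\]
In other words,
\begin{equation}\label{eqn:maps}
(g,\omega)[A,c]=[B,d]\;\Longleftrightarrow\;\omega A=B\ \text{ and }\ g=d-\omega c\text{ outside }B_0.
\end{equation}
We identify the type $(\sigma,k)$ with the composition $\alpha=(k,\sigma_1,\sigma_2,\dots)$. The stabiliser of $[A,0]$ is then the subgroup displayed in Section~\ref{sec:intro}, so $(\sigma,k)$-transitivity is transitivity on $\Omega_\alpha$.

\section{Comparison of parabolic types}\label{sec:comparison}

\subsection{Transfers}

We use a single operation on compositions.

\begin{definition}
Let $i\ne j$ and $0\le s\le\min(\alpha_i,\alpha_j)$. Replacing $(\alpha_i,\alpha_j)$ by $(\alpha_i+\alpha_j-s,\,s)$ is called a \emph{transfer from row $j$ to row $i$}.
\end{definition}

In particular, interchanging two entries is a transfer from the longer row to the shorter one.

\begin{lemma}\label{lem:transfer}
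If $\beta$ arises from $\alpha$ by a transfer from a row $j\neq0$ to a row $i$, then there is a $W$-equivariant linear surjection $\Phi:\CC\Omega_\alpha\to\CC\Omega_\beta$.
\end{lemma}

\begin{proof}
Put $t=\alpha_j$ and $s=\beta_j$. Let $\Phi[A,c]=\sum_B[B,c]$, where $B$ runs over all results of moving $t-s$ elements of $A_j$ to $A_i$. This is well defined because $A_0\subseteq B_0$, and it commutes with the action of $W$.

Fix a $\beta$-tabloid $[B,c]$ together with the colouring $c\in G^n$, and put $X=B_i\cup B_j$. For $T\subseteq X$, let $\langle T\rangle$ be the tabloid with colouring $c$ that has $T$ in row $j$, has $X\setminus T$ in row $i$, and agrees with $B$ in the other rows. For $0\le h\le s$, define
\[
u_h=\sum_{\substack{|T|=t\\|T\cap B_j|=h}}\langle T\rangle\in\CC\Omega_\alpha,
\qquad
v_h=\sum_{\substack{|S|=s\\|S\cap B_j|=h}}\langle S\rangle\in\CC\Omega_\beta.
\]
The image $\Phi\langle T\rangle$ is the sum of $\langle S\rangle$ over the $s$-subsets $S$ of $T$. Counting the sets $T$ that contain a given $S$ yields
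\[
\Phi u_h=\sum_{r=0}^h\binom{s-r}{h-r}\binom{|X|-2s+r}{t-s-h+r}v_r .
\]
The coefficient of $v_h$ is $\binom{|X|-2s+h}{t-s}$, which is positive since $|X|=\alpha_i+t\ge s+t$. By induction on $h$, every $v_h$ lies in the image of $\Phi$. In particular, so does $v_s=[B,c]$.
\end{proof}

Next we show that two transfers are enough to adjust the blank row.

\begin{lemma}\label{lem:step}
Let $\alpha$ and $\beta$ be compositions of $n$ with $\alpha_0\le\beta_0$ and $\alpha\unlhd\beta$. Then $\beta$ arises by at most two transfers to row $0$ from a composition $\gamma$ with
\[
\gamma_0=\alpha_0\quad\text{and}\quad(\alpha_1,\alpha_2,\dots)\unlhd(\gamma_1,\gamma_2,\dots).
\]
\end{lemma}

\begin{proof}
Put $k=\alpha_0$. List the entries of $\beta$ as $\mu_1\ge\mu_2\ge\cdots$, with $\beta_0$ in position $q$. Take the least $p\ge q$ with $\mu_{p+1}\le k$, so that
\[
\beta_0\ge\mu_p\ge k\ge\mu_{p+1}.
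\]
Starting from $\beta$, bring the entry $\mu_p$ into row $0$ by interchanging it with $\beta_0$ if $p\ne q$. Then replace the pair $(\mu_p,\mu_{p+1})$ by $(k,\mu_p+\mu_{p+1}-k)$, and call the result $\gamma$. These two steps are undone by transfers to row $0$, with $s=\mu_p$ and $s=\mu_{p+1}$ respectively. Sorting $\gamma_1,\gamma_2,\dots$ gives
\[
\nu=(\mu_1,\dots,\mu_{p-1},\ \mu_p+\mu_{p+1}-k,\ \mu_{p+2},\dots).
\]
Take any $r$ of the entries $\alpha_1,\alpha_2,\dots$. As $\alpha\unlhd\beta$, their sum is at most $\mu_1+\dots+\mu_r$. Adjoining $\alpha_0$ shows that it is also at most $\mu_1+\dots+\mu_{r+1}-k$. The sum $\nu_1+\dots+\nu_r$ equals the first bound if $r<p$ and the second if $r\ge p$.
\end{proof}

\begin{corollary}\label{cor:chain}
If $\alpha_0\le\beta_0$ and $\alpha\unlhd\beta$, then $\beta$ arises from $\alpha$ by a sequence of transfers, none of which is from row $0$.
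\end{corollary}

\begin{proof}
We use induction on the least $m\ge0$ such that $\alpha_i=0$ for all $i>m$. If $m=0$, then $\alpha=\beta$. Otherwise take $\gamma$ from Lemma~\ref{lem:step}. It suffices to get from $\alpha$ to $\gamma$ without using row $0$. Since interchanges are transfers, we may assume that $\gamma_1$ is the largest of $\gamma_1,\gamma_2,\dots$. Then $\alpha_1\le\gamma_1$, and the induction hypothesis applies to $(\alpha_1,\alpha_2,\dots)$ and $(\gamma_1,\gamma_2,\dots)$.
\end{proof}

\begin{example}
For $(\sigma,k)=((3,3),2)$ and $(\tau,\ell)=((3,1),4)$, we get $\gamma=(2,4,2)$ and the transfers $(2,3,3)\to(2,4,2)\to(3,4,1)\to(4,3,1)$.
\end{example}

\subsection{Two separating sets}

Each of the two conditions in Theorem~\ref{thm:main} is forced by one construction.

\begin{proposition}\label{pro:first}
If $k>\ell$, then $Y=\{(g,\omega)\in W:g_1+\dots+g_{n-\ell}=0\}$ is $(\sigma,k)$-transitive but not $(\tau,\ell)$-transitive.
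\end{proposition}

\begin{proof}
Let $[A,c]$ and $[B,d]$ be $(\sigma,k)$-tabloids. For each $\omega$ with $\omega A=B$, condition \eqref{eqn:maps} leaves $g$ free exactly on $B_0$. As $B_0$ meets $[n-\ell]$, exactly $|G|^{k-1}$ of these choices give an element of $Y$. Hence $Y$ is $(\sigma,k)$-transitive.

Since $k>0$, there is a non-zero $e\in G$. Take $B$ of type $(\tau,\ell)$ with $B_0=[n]\setminus[n-\ell]$. By \eqref{eqn:maps}, no element of $Y$ maps $[B,0]$ to $[B,(e,0,\dots,0)]$.
\end{proof}

\begin{proposition}\label{pro:second}
Suppose that $\mu=\tau\cup(\ell)$ does not dominate $\sigma\cup(k)$. Fill the Young diagram of $\mu$ with $1,\dots,n$, let $C\le S_n$ be the group preserving each column, and let $Z$ be the symmetric difference of $C$ and the alternating group. Then $Y=\{(g,\omega)\in W:\omega\in Z\}$ is $(\sigma,k)$-transitive but not $(\tau,\ell)$-transitive.
\end{proposition}

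\begin{proof}
Let $[A,c]$ and $[B,d]$ be $(\sigma,k)$-tabloids. Some row of $A$ contains two entries from one column. Otherwise any $r$ rows of $A$ would contain at most $r$ entries from each column, hence at most $\mu_1+\dots+\mu_r$ entries in total, and $\mu$ would dominate $\sigma\cup(k)$. So $A$ is fixed by a transposition $\kappa\in C$. Right multiplication by $\kappa$ changes parity and preserves membership of $C$, so $Z$ contains exactly one of $\omega$ and $\omega\kappa$ for every $\omega\in S_n$. Thus $Z$ contains exactly half of the permutations with $\omega A=B$. By \eqref{eqn:maps}, the set $Y$ is $(\sigma,k)$-transitive. Also $|Y|=|W|/2$.

If $Y$ were $(\tau,\ell)$-transitive, it would contain exactly half of the stabiliser of each $(\tau,\ell)$-tabloid. Then $Z$ would contain exactly half of the group $R\le S_n$ preserving each row of the filled diagram. But $R\cap C$ is trivial, so $Z\cap R$ consists of the even elements of $R$ other than the identity. Their number is $0$ if $R$ is trivial and $|R|/2-1$ otherwise.
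\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If both conditions hold, then Corollary~\ref{cor:chain} and Lemma~\ref{lem:transfer} give an equivariant surjection $\CC\Omega_{(\sigma,k)}\to\CC\Omega_{(\tau,\ell)}$, and Lemma~\ref{lem:quotient} gives $(\sigma,k)\succeq(\tau,\ell)$. If one of them fails, then Proposition~\ref{pro:first} or~\ref{pro:second} shows that $(\sigma,k)\not\succeq(\tau,\ell)$.
\end{proof}

\begin{remark}
In \cite{KS}, the relation $\succeq$ is identified with containment between the sets of irreducible constituents of the two permutation modules. To pass from $\succeq$ to this containment, one needs separating \emph{subsets} of $W$, and these are not constructed there. For parabolic types, our proof justifies the identification: a surjection implies containment, and containment implies $\succeq$ by \eqref{eqn:annihilate}.
\end{remark}

\section{Transitive sets as designs}\label{sec:designs}

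The design characterisation in \cite{KS} is of independent interest, and it too follows quickly from \eqref{eqn:annihilate}. Its statement involves characters, so this section uses them. We replace the double coset calculation of \cite{KS} by the standard device of diagonalising the base group. See Scarabotti \cite{Sca} for such decompositions with an arbitrary finite group in place of $G$.

A general type $\usigma$ consists of row lengths $\alpha_1,\dots,\alpha_m$ with sum $n$ and subgroups $U_1,\dots,U_m$ of $G$. Its set $\Omega_\usigma$ of tabloids $[A,c]$ is defined as before, except that $c_x$ is read modulo $U_i$ for $x\in A_i$. Fix an isomorphism $g\mapsto\theta^g$ from $G$ to its character group, and let $U^\circ$ be the set of $g$ for which $\theta^g$ is trivial on $U$. For $h,c\in G^n$, put $\theta^h(c)=\prod_x\theta^{h_x}(c_x)$, and let $S(h)$ be the stabiliser of $h$ in $S_n$. Write $\psi^\lambda$ for the irreducible characters of the symmetric groups. We use two textbook facts.
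\begin{enumerate}[label=\textup{(\roman*)}]
\item The irreducible characters $\chi^\ulambda$ of $W$ are indexed by the families $\ulambda=(\ulambda(g))_{g\in G}$ of partitions of total size $n$. If each $g$ occurs $|\ulambda(g)|$ times in $h\in G^n$, then $\chi^\ulambda$ is induced from the character $\theta^h\cdot\bigotimes_g\psi^{\ulambda(g)}$ of $G^n\rtimes S(h)$ \cite[Proposition 25]{Ser}.
\item The permutation character on the cosets of a Young subgroup of shape $\mu$ contains $\psi^\lambda$ if and only if $\mu\unlhd\lambda$ (Young's rule, see \cite[Section 2.11]{Sag}).
\end{enumerate}

A \emph{$\usigma$-array} is a family of non-negative integers $m_{ig}$ such that $\sum_gm_{ig}=\alpha_i$ and $m_{ig}=0$ for $g\notin U_i^\circ$. Write $\usigma\to\ulambda$ if some $\usigma$-array satisfies $(m_{1g},m_{2g},\dots)\unlhd\ulambda(g)$ for all $g\in G$. This restates \cite[Definition 4.6]{KS}. The \emph{dual distribution} of a non-empty set $Y\subseteq W$ is given by
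\[
a'_\ulambda=\frac{\chi^\ulambda(1)}{|Y|}\sum_{x,y\in Y}\chi^\ulambda(x^{-1}y).
\]

\begin{theorem}[{\cite[Theorems 4.9 and 4.10]{KS}}]
The character $\chi^\ulambda$ occurs in $\CC\Omega_\usigma$ if and only if $\usigma\to\ulambda$. The set $Y$ is transitive on $\Omega_\usigma$ if and only if $a'_\ulambda=0$ for every non-trivial $\chi^\ulambda$ with $\usigma\to\ulambda$.
\end{theorem}

\begin{proof}
For fixed $A$, the tabloids $[A,c]$ form a quotient group of $G^n$. Its characters are the $\theta^h$ with $h_x\in U_i^\circ$ whenever $x\in A_i$. For these pairs $(A,h)$, the vectors
\[
e_{A,h}=\sum_{c\in G^n}\overline{\theta^h(c)}\,[A,c]
\]
therefore form a basis of $\CC\Omega_\usigma$, and $(g,\omega)e_{A,h}=\theta^{\omega h}(g)\,e_{\omega A,\omega h}$. So $W$ permutes the lines $\CC e_{A,h}$, and its orbits correspond to the $\usigma$-arrays $m_{ig}=|\{x\in A_i:h_x=g\}|$. The span of an orbit is induced from the character $\theta^h\cdot1$ of the line stabiliser $G^n\rtimes\prod_{i,g}S_{m_{ig}}$. Inducing first to $G^n\rtimes S(h)$ by (ii) and then to $W$ by (i) proves the first claim.

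The element $z_Y$ annihilates the trivial representation. In a non-trivial irreducible unitary representation $D$ with character $\chi^\ulambda$, it acts as $M=|Y|^{-1}\sum_{y\in Y}D(y)$, and $a'_\ulambda=\chi^\ulambda(1)\,|Y|\tr(M^*M)$. Hence $M=0$ if and only if $a'_\ulambda=0$, and \eqref{eqn:annihilate} gives the second claim.
\end{proof}

\section{Application to double partitions}\label{sec:double}

Let $|G|>1$. A \emph{double partition} of $n$ is a pair $(\sigma,\rho)$ of partitions of total size $n$. Its tabloids have coloured rows of lengths $\sigma_1,\sigma_2,\dots$ and blank rows of lengths $\rho_1,\rho_2,\dots$, including empty rows of both kinds. The relation $\succeq$ is defined as before. Call a transfer \emph{admissible} unless it is from a blank row to a coloured row.

For a partition $\lambda$ with conjugate $\lambda'$, put $\lambda[x]=\sum_i\min(\lambda_i,x)=\lambda'_1+\dots+\lambda'_x$. Since conjugation reverses dominance, partitions of equal size satisfy $\lambda\unlhd\mu$ if and only if $\lambda[x]\ge\mu[x]$ for all $x$. We write $\subseteq$ for containment of Young diagrams.

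\begin{theorem}\label{thm:double}
For double partitions $(\sigma,\rho)$ and $(\tau,\pi)$ of $n$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\sigma,\rho)\succeq(\tau,\pi)$.
\item $\sigma[y]+\rho[x]\ge\tau[y]+\pi[x]$ for all integers $0\le x\le y$.
\item Some partition $\widetilde\rho$ of $|\rho|$ satisfies $\rho\unlhd\widetilde\rho\subseteq\pi$ and $\sigma\cup\widetilde\rho\unlhd\tau\cup\pi$.
\item $(\tau,\pi)$ arises from $(\sigma,\rho)$ by admissible transfers.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (c) is \cite[Conjecture 5.14]{KS}. An admissible transfer is an instance of the dominance rule of \cite{KS} if the two rows are of the same kind, and of the sum rule otherwise. Hence (a)$\Rightarrow$(d) proves the open direction of \cite[Conjecture 5.13]{KS}, which asserts that these two rules generate $\succeq$.

\begin{proof}
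(d)$\Rightarrow$(a). The hypothesis $j\ne0$ in Lemma~\ref{lem:transfer} served only to ensure that no element moves from a blank row to a coloured row. So the lemma holds for admissible transfers, and Lemma~\ref{lem:quotient} applies.

\smallskip
(c)$\Rightarrow$(d). By Corollary~\ref{cor:chain}, transfers between blank rows turn $\rho$ into $\widetilde\rho$. We may thus assume that $\rho=\widetilde\rho$, and we use induction on the number of parts of $\rho$. If there are none, turn $\sigma$ into $\tau\cup\pi$ by Corollary~\ref{cor:chain} and transfer the parts of $\pi$ to empty blank rows. Otherwise, write the two types as compositions $\alpha$ and $\beta$, using one numbering of the rows in which the first blank row is row $0$. Take $\gamma$ from Lemma~\ref{lem:step}. The transfers from $\gamma$ to $\beta$ go to row $0$, so they are admissible and $\gamma_i\ge\beta_i$ for all $i\ge1$. The induction hypothesis therefore applies to $\alpha$ and $\gamma$ with row $0$ deleted.

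\smallskip
(b)$\Rightarrow$(c). For $y\ge0$, put
\[
N_y=\min_{0\le x\le y}\bigl(\rho[x]+\pi[y]-\pi[x]\bigr).
\]
Then $N_0=0$ and $N_y=\min(N_{y-1}+\pi'_y,\,\rho[y])$, so $d_y=N_y-N_{y-1}$ satisfies $0\le d_y\le\pi'_y$. If $d_y=\pi'_y$, then $d_{y+1}\le\pi'_{y+1}\le d_y$. If not, then $N_y=\rho[y]$, and $d_{y+1}\le\rho'_{y+1}\le\rho'_y\le d_y$. Hence the $d_y$ are the column lengths of a partition $\widetilde\rho\subseteq\pi$ with $\widetilde\rho[y]=N_y$. The definition of $N_y$ and (b) give
\[
\widetilde\rho[y]\le\rho[y]\quad\text{and}\quad\sigma[y]+\widetilde\rho[y]\ge\tau[y]+\pi[y].
\]
For large $y$ these show that $|\widetilde\rho|=|\rho|$. They are then the two dominance relations in (c).

\smallskip
(a)$\Rightarrow$(b). Propositions~\ref{pro:first} and~\ref{pro:second} carry over, with the union of the blank rows in place of $B_0$ in \eqref{eqn:maps}. They give $|\rho|\le|\pi|$ and $\sigma\cup\rho\unlhd\tau\cup\pi$, and these imply (b) if $\rho=\emptyset$ or $\sigma\cup\rho=(1^n)$. In all other cases the homomorphism
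\[
\phi:W\to G\times\{\pm1\},\qquad\phi(g,\omega)=(g_1+\dots+g_n,\,\sgn\omega),
\]
is surjective on the stabiliser of each $(\sigma,\rho)$-tabloid. Every non-empty union of fibres of $\phi$ is then $(\sigma,\rho)$-transitive.

Suppose that (b) fails for some $x\le y$. Fill the diagrams of $\tau$ and $\pi$ together with $1,\dots,n$, and let $b$ be the tabloid with these rows and colouring $0$. For $1\le h\le y$, let $L_h$ consist of column $h$ of $\tau$ and, if $h\le x$, column $h$ of $\pi$. Put $E=L_{x+1}\cup\dots\cup L_y$ and define the subgroup
\[
K=\Bigl\{(g,\omega)\in W:\ \omega\in\Sym(L_1)\times\dots\times\Sym(L_y),\ \sum_{i\notin E}g_i=0\Bigr\}.
\]
Let $a=[A,c]$ be a $(\sigma,\rho)$-tabloid, with stabiliser $K_a$ in $K$. Since $\sum_h|L_h|>\sigma[y]+\rho[x]$, either a blank row of $A$ meets $E$, or some row of $A$ contains two elements of one $L_h$. In the first case, recolouring a point of the intersection shows that $\phi(K_a)\supseteq G\times\{1\}$. In the second case, let $\kappa$ transpose the two elements. Then $(c-\kappa c,\kappa)\in K_a$, so $\phi(K_a)\supseteq\{0\}\times\{\pm1\}$.

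Choose a non-zero $e\in G$ and put $P=\{(0,1),(e,-1)\}$ and $Q=\{(0,-1),(e,1)\}$. In both cases, each coset of $\phi(K_a)$ meets $P$ and $Q$ equally often. So each left coset of $K_a$ in $K$ meets $\phi^{-1}(P)$ and $\phi^{-1}(Q)$ equally often. It follows that
\[
Y=\phi^{-1}(P)\quad\text{and}\quad Y'=(Y\setminus K)\cup\bigl(K\cap\phi^{-1}(Q)\bigr)
\]
are $(\sigma,\rho)$-transitive sets of the same size. If $(g,\omega)\in K$ fixes $b$, then $\omega$ is the identity and $g$ vanishes on $E$, so $\phi(g,\omega)=(0,1)\in P$. Thus $b$ is fixed by fewer elements of $Y'$ than of $Y$. The two sets cannot both be $(\tau,\pi)$-transitive, which contradicts (a).
\end{proof}

\section*{Open Problems}

Two questions are left untouched by these arguments.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Is there a criterion like Theorem~\ref{thm:double}(b) for the general types of Section~\ref{sec:designs}?
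\item Our separating sets need not be groups. Which further implications between types hold for subgroups of $W$?
\end{enumerate}

\end{document}
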